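\documentclass[12pt]{amsart}
\usepackage{amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tM}{\widetilde M}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{Every norm is a stable norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a closed manifold with first Betti number $b\ge2$. We prove that every norm on $H_1(M,\R)$ is the stable norm of a continuous Riemannian metric if and only if $\dim M>b$. The metric can be found in any conformal class. Metrics of class $C^k$ suffice when $\dim M\ge4(k+3)b$, and a dimension of order $kb$ is necessary.
\end{abstract}

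\maketitle

\section{Introduction}

Aubry--Mather theory attaches to a convex Hamiltonian two conjugate convex functions, $\alpha$ on cohomology and $\beta$ on homology \cite{Mather91}. They govern the behavior of the system at large scales, and $\alpha$ is the effective Hamiltonian of homogenization. For a Riemannian metric $g$ one has $\beta=\frac12\|\cdot\|_g^2$, where $\|\cdot\|_g$ is the {\it stable norm}: the asymptotic length of the shortest curves in a homology class.

A basic inverse problem asks which norms occur in this way. This article determines the manifolds on which all of them do.

\subsection*{Motivations and significance}

On a finite graph the situation is transparent. In the Aubry--Mather theory of Siconolfi and Sorrentino \cite[Sections 7 and 8]{SS}, a cohomology class lies in a sublevel set of $\alpha$ exactly when every circuit has non-negative intrinsic length. The sublevel sets are therefore polytopes. See \cite{PSS} for the associated homogenization theorem.

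In dimension at least three a graph can be embedded in a manifold and made the only cheap place to travel. This idea of Hedlund \cite{Hedlund}, developed by Bangert \cite{Bangert}, is the main source of explicit stable norms. Babenko and Balacheff \cite{BB} proved that every centrally symmetric polytope whose vertices have rational directions is the unit ball of a stable norm, in any conformal class; see also \cite{Jotz,JTY}. These norms are dense. A related density theorem, for Finsler metrics, is in \cite{BBF}.

Density does not give exact realization, because the metrics degenerate as the polytopes become more complicated. There are also true obstructions. Burago, Ivanov and Kleiner \cite{BIK} showed that the unit ball of a $C^3$ metric on a torus has no vertex in a totally irrational direction. Tran and Yu \cite{TY} proved the corresponding differentiability statement for continuous conformal metrics on the two--torus. In the other direction, \cite{BIK} contains $C^k$ metrics on tori of high dimension whose stable norm is not differentiable at an irrational direction.

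For stationary ergodic media, all symmetric convex bodies occur as limit shapes \cite{HM}. To our knowledge, no closed manifold with first Betti number at least two was known to have the analogous property.

\subsection*{Main contributions}

Throughout, $M$ is a closed connected smooth manifold of dimension $N$, with $b=\dim H_1(M,\R)\ge2$, and $g_0$ is an arbitrary smooth Riemannian metric on $M$.

\begin{Theorem}\label{main}
The following are equivalent.
\begin{itemize}
\item[{\bf(i)}] $N>b$.
\item[{\bf(ii)}] Every norm on $H_1(M,\R)$ is the stable norm of a continuous Riemannian metric on $M$.
\item[{\bf(iii)}] Every norm on $H_1(M,\R)$ is the stable norm of $a^2g_0$, for some continuous function $a>0$.
\end{itemize}
\end{Theorem}

No regularity, strict convexity or rationality is required of the norm. In Hamiltonian terms (Lemma \ref{dual}): if $N>b$, every centrally symmetric convex body in $H^1(M,\R)$ is the set $\{\alpha\le0\}$ for a mechanical Hamiltonian $\frac12|p|_{g_0}^2+V(x)$ with continuous potential, namely $V=-a^2/2$.

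The positive part of Theorem \ref{main} is a case of the next result, which also applies to tori. A subspace of $H_1(M,\R)$ is {\it rational} if it is spanned by integral classes.

\begin{Theorem}\label{sections}
Assume $N\ge3$. Let $\|\cdot\|$ be a norm on $H_1(M,\R)$, and let $E_1,\dots,E_l$ be rational subspaces of dimension less than $N$. There is a continuous function $a>0$ such that $\|\cdot\|_{a^2g_0}\ge\|\cdot\|$, with equality on $E_1\cup\dots\cup E_l$.
\end{Theorem}

For instance, every symmetric planar convex body is a section of the stable unit ball of a continuous conformally flat metric on the three--torus.

Additional dimensions can be exchanged for smoothness, and we find the rate of exchange up to a constant factor.

\begin{Theorem}\label{smooth}
Let $k\ge1$ be an integer.
\begin{itemize}
\item[{\bf(i)}] If $N\ge4(k+3)b$, every norm on $H_1(M,\R)$ is the stable norm of a $C^k$ Riemannian metric on $M$.
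\item[{\bf(ii)}] If $N<k(b-1)/2$, the stable norms of $C^k$ metrics form a meager subset of the space of norms.
\end{itemize}
\end{Theorem}

In particular, on no closed manifold do $C^\infty$ metrics realize all norms. When $N\le b$ we do not obtain a complete description of the norms that occur; this remains open, notably for tori.

The proofs replace Hedlund's single graph by an infinite hierarchy of graphs. We give each straight line in homology a sequence of finer and finer {\it addresses}, which change with time. The addresses of a given level form a finite graph, whose edges are drawn in $M$ as moving cubes nested in those of the previous level. In the limit we obtain a compact set $X\subset M$ and a $C^1$ map from the Abelian cover of $M$ to $H_1(M,\R)$. This map has rank one over $X$, and yet it sends curves of $X$ onto lines of all directions. Its operator norm gives the metric. The addresses can be arranged to grow slowly enough for one spare dimension to contain them.

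Maps with such large critical sets go back to Whitney \cite{Whitney35} and Kaufman \cite{Kaufman}. They were brought into Aubry--Mather theory in \cite{BIK}, by Mather \cite{Mather04}, and by Fathi (see the account in \cite{Sorrentino}). The necessity of $N>b$ adapts the Sard--type argument of \cite{BIK}. Theorem \ref{smooth} {\bf(ii)} is a comparison of metric entropies in the manner of \cite{KT}.

\subsection{Organization of the article}

In {\bf Section \ref{prereq}} we recall the definition of the stable norm and prepare two tools, calibration and extension.

In {\bf Section \ref{addresses}} we introduce address systems and turn them into curves in $M$.

{\bf Sections \ref{fast} and \ref{slow}} construct two address systems, and prove Theorem \ref{sections} and Theorem \ref{smooth} {\bf(i)} respectively.

{\bf Section \ref{obstructions}} contains the negative results and completes the proofs of Theorems \ref{main} and \ref{smooth}.

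Finally, {\bf Appendix \ref{conformal}} provides the change of coordinates that places the metric in the prescribed conformal class.

\section{Prerequisites on stable norms}\label{prereq}

\subsection{Definitions and terminology}

Let $\Lambda\subset H_1(M,\R)$ be the lattice of integral classes, and let $\tM\to M$ be the covering with deck group $\Lambda$. We write the action as $x\mapsto x+\lambda$. A map $\pi:\tM\to H_1(M,\R)$ is {\it equivariant} if $\pi(x+\lambda)=\pi(x)+\lambda$. Its differential is then defined on $M$. We fix a smooth equivariant map $\pi_0$. It is proper, and every continuous equivariant map is at bounded distance from it.

A continuous Riemannian metric $g$ on $M$ induces a distance $d$ on $\tM$. The {\it stable norm} is the unique norm satisfying
\begin{equation}\label{stable}
d(x,x')=\|\pi_0(x')-\pi_0(x)\|_g+o(d(x,x'))\qquad\hbox{as }d(x,x')\to\infty;
\end{equation}
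see \cite[Section 8.5]{BBI}. By the triangle inequality, $\|\lambda\|_g\le d(x,x+\lambda)$ for $\lambda\in\Lambda$. We denote by $K_g\subset H^1(M,\R)$ the unit ball of the dual norm.

\begin{Lemma}\label{dual}
A class $c$ belongs to $K_g$ if and only if there is a $1$--Lipschitz function $u_c$ on $(\tM,d)$ with $u_c(x+\lambda)=u_c(x)+\langle c,\lambda\rangle$ for all $\lambda\in\Lambda$.
\end{Lemma}

\begin{proof}
If $u_c$ exists, then $c\in K_g$ by \eqref{stable}. Conversely, if $c\in K_g$, fix $x_0$ and take $u_c(x)=\inf_{\lambda}\big(d(x_0+\lambda,x)+\langle c,\lambda\rangle\big)$. This is finite because $\langle c,\lambda\rangle\ge-d(x_0,x_0+\lambda)$.
\end{proof}

\subsection{Calibration and extension}

Given a norm $\|\cdot\|$ on $H_1(M,\R)$, we write $\|d\pi\|_g$ for the pointwise operator norm of $d\pi$ with respect to $g$ and $\|\cdot\|$.

\begin{Lemma}\label{calib}
Let $\pi$ be a $C^1$ equivariant map with $\|d\pi\|_g\le1$. Then $\|\cdot\|_g\ge\|\cdot\|$. If a $C^1$ curve $\gamma:\R\to\tM$ satisfies $(\pi\circ\gamma)'\equiv h$ and $|\dot\gamma|_g\equiv\|h\|$, then $\|h\|_g=\|h\|$.
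\end{Lemma}

\begin{proof}
We have $\|\pi(x')-\pi(x)\|\le d(x,x')$ and $d(\gamma(0),\gamma(t))\le t\|h\|$. Since $\pi-\pi_0$ is bounded, both claims follow from \eqref{stable}.
\end{proof}

We use Whitney's extension theorem in the following form \cite[Chapter VI]{Stein}. Let $r\ge0$ be an integer and $\theta\in(0,1]$. Suppose that polynomials $P_x$ of degree at most $r$, with bounded coefficients, are attached to the points $x$ of a bounded subset of a Euclidean space, and that
\[
|\partial^\nu(P_x-P_{x'})(x')|\le C|x-x'|^{r+\theta-|\nu|}\qquad\hbox{for }|\nu|\le r .
\]
Then there is a $C^r$ function whose Taylor polynomial at each $x$ is $P_x$.

\begin{Lemma}\label{extension}
Let $I$ be a bounded interval and $Y_\omega:I\to\R^{N-1}$ a family of uniformly bounded, uniformly Lipschitz curves. Let $f_\omega$ be functions on $I$ whose derivatives up to order $r+1$ are uniformly bounded. Assume that
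\[
|f_\omega^{(s)}(t)-f_{\omega'}^{(s)}(t)|\le C|Y_\omega(t)-Y_{\omega'}(t)|^{r+\theta-s}\qquad\hbox{for }0\le s\le r .
\]
Then there is a $C^r$ function of $(t,Y)$ whose Taylor polynomial at each point $(t,Y_\omega(t))$ is the Taylor polynomial of $f_\omega$ at $t$. In particular, that polynomial does not involve $Y$.
\end{Lemma}

\begin{proof}
Let $x=(t,Y_\omega(t))$ and $x'=(t',Y_{\omega'}(t'))$. Then $|Y_\omega(t')-Y_{\omega'}(t')|\le C|x-x'|$, so $f^{(s)}_{\omega'}(t')=f^{(s)}_\omega(t')+O(|x-x'|^{r+\theta-s})$. Taylor's formula for $f_\omega$ gives Whitney's conditions.
\end{proof}

\section{Addresses and moving cubes}\label{addresses}

\subsection{Basic definitions}

Fix $m\ge1$ and let $W=[-1,1]^m$. A point $w\in W$ stands for the line $t\mapsto(t,tw)$. In Sections \ref{addresses}--\ref{slow}, the symbol $|\cdot|$ without a subscript is the sup norm, and integer parts are taken coordinatewise.

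\begin{Definition}\label{defadd}
An {\it address system} consists, for each level $i\ge0$, of:
\begin{itemize}
\item[--] a positive integer $p_i$ dividing $p_{i+1}$;
\item[--] a nonempty discrete $p_i$--periodic set $S_i\subset\R$ and a number $\tau_i>0$;
\item[--] a map $\mathsf a_i$ from $W\times\R$ to a finite set.
\end{itemize}
The intervals $[\sigma-\tau_i,\sigma+\tau_i]$, $\sigma\in S_i$, are the {\it $i$--windows}. Two pairs $(w,t)$, $(w',t')$ are {\it $i$--equivalent} if $t-t'\in p_i\Z$ and $\mathsf a_i(w,t)=\mathsf a_i(w',t')$. By convention $p_{-1}=1$, $S_{-1}=\emptyset$, and $\mathsf a_{-1}$ is constant. We require the following, for some constant $K$.
\begin{itemize}
\item[{\bf(A1)}] $\mathsf a_i(w,\cdot)$ is right--continuous, and constant between consecutive points of $S_i$.
\item[{\bf(A2)}] $i$--equivalent pairs are $(i-1)$--equivalent.
\item[{\bf(A3)}] For each $t$, among the pairs with time in $t+p_i\Z$, every $(i-1)$--class contains at most $K$ classes of level $i$.
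\item[{\bf(A4)}] The $i$--windows are disjoint from each other and from the $(i+1)$--windows.
\end{itemize}
\end{Definition}

\subsection{From addresses to curves}

The next result represents each $i$--class by a cube of half--side $R_i$. When the addresses of level $i$ change, the cubes of level $i+1$ are rearranged inside those of level $i-1$.

\begin{Proposition}\label{cubes}
Let $n\ge2$, and let $\rho\ge40$ be an integer with $(\rho/40)^n\ge K$. Set $R_i=\rho^{-i}$, and assume $\sum_iR_i/\tau_i<\infty$. There are uniformly bounded $C^1$ curves $y_w:\R\to\R^n$, $w\in W$, and functions $v_i,c_i:W\times\R\to\R^n$, with the following properties.
\begin{itemize}
\item[{\bf(i)}] $\dot y_w(t)=\sum_iv_i(w,t)$. Each $v_i$ is smooth in $t$, with $|\partial_t^sv_i|\le C_sR_i\tau_i^{-s-1}$, and $\partial_t^sv_i$ is constant on $(i+1)$--classes, for all $s\ge0$.
\item[{\bf(ii)}] Outside the $i$--windows, $c_i$ is constant on $i$--classes and smooth in $t$, with $\partial_tc_i=\sum_{j<i}v_j$ and $|y_w(t)-c_i(w,t)|\le R_i$. There, the values of $c_i$ on distinct $i$--classes with the same time modulo $p_i$ are at distance at least $4R_i$.
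\item[{\bf(iii)}] If $t-t'\in p_{i+1}\Z$ and $|y_w(t)-y_{w'}(t')|<2R_{i+1}$, then $(w,t)$ and $(w',t')$ are $i$--equivalent.
\end{itemize}
\end{Proposition}

\begin{proof}
{\it Positions at rest.} Consider a component of $\R\setminus(S_i\cup S_{i-1})$, modulo $p_i$. On it, the classes of levels $i$ and $i-1$ do not change. Assign to each $i$--class a point $s_i\in10R_i\Z^n$ with $|s_i|\le R_{i-1}/4$, using distinct points within each $(i-1)$--class. This is possible by {\bf(A3)}, since at least $(\rho/40)^n$ points are available. We obtain functions $s_i(w,t)$, which we take right--continuous.

{\it Moves.} Fix $\sigma\in S_i$, modulo $p_{i+1}$. By {\bf(A4)}, the classes of levels $i-1$ and $i+1$ do not change during the $i$--window around $\sigma$. Fix one class of level $i-1$. It contains at most $K^2$ classes of level $i+1$. On each of them, $s_i+s_{i+1}$ takes one value before $\sigma$ and one after.

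The initial values are distinct points of the lattice $G=10R_{i+1}\Z^n$ in the cube $|x|\le R_{i-1}/2$, and so are the final values. This cube contains more than $3K^2$ points of $G$. We move the points one at a time, first to unused points of $G$ in the cube, and then to their final positions. A moving point steps diagonally to the shifted lattice $G+5R_{i+1}(1,\dots,1)$, travels along its coordinate lines, and steps diagonally to its destination. Since $n\ge2$, it stays at distance at least $5R_{i+1}$ from all the other points.

This gives smooth paths on the window, constant near its ends, contained in $|x|\le3R_{i-1}/4$, and at mutual distance at least $5R_{i+1}$. Inside the $i$--windows, let $v_i$ be the velocity of the path, and let $d_i$ be the path minus $s_i+s_{i+1}$. Outside them set $v_i=d_i=0$. Up to rescaling of space and time there are finitely many rearrangements to perform, so $v_i$ has the properties stated in {\bf(i)}.

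{\it The limit curves.} Set
\[
c_i=\sum_{j=0}^i(s_j+d_j),\qquad y_w(t)=\lim_{i\to\infty}c_i(w,t).
\]
The convergence is uniform. A jump of $s_j$ occurs at a point of $S_j$ or $S_{j-1}$, and is cancelled by $d_j$ or $d_{j-1}$ respectively. Hence $c_i$ is piecewise smooth with derivative $\sum_{j\le i}v_j$. Its only jumps are at the points of $S_i$, and have size at most $R_i$. On a unit interval they add up to at most $R_i(1+1/\tau_i)$, which tends to zero. So $y_w$ is $C^1$, and {\bf(i)} holds.

{\it Separation.} Let $t$ be outside the $i$--windows. Then $d_i=0$, so $c_i$ depends only on the $i$--class. If $t$ is also outside the $(i+1)$--windows, then $c_{i+1}-c_i=s_{i+1}$. Otherwise $t$ is outside the $(i+2)$--windows, and $c_{i+2}-c_i$ is a point of one of the paths. Iterating, we get
\[
|y_w-c_i|\le\tfrac34(R_i+R_{i+1}+\cdots)\le R_i .
\]

We prove the lower bound in {\bf(ii)} by induction on $i$. Take two distinct $i$--classes with the same time $t$ modulo $p_i$. Suppose first that $t$ is outside the $(i-1)$--windows. If the classes lie in the same $(i-1)$--class, their centers $c_i$ are at distance at least $10R_i$. If not, the distance is at least $4R_{i-1}-R_{i-1}/2$. Suppose next that $t$ is in an $(i-1)$--window, hence outside the $(i-2)$--windows. If the classes lie in the same $(i-2)$--class, the distance is at least $5R_i$. If not, it is at least $4R_{i-2}-3R_{i-2}/2$. This proves {\bf(ii)}.

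Finally, every time is outside the $i$--windows or outside the $(i+1)$--windows. So {\bf(iii)} follows from {\bf(ii)} and {\bf(A2)}.
\end{proof}

\subsection{From curves to the manifold}\label{transplant}

In both of our systems $p_0=1$, $S_0=\Z+\frac12$ and $\tau_0\le\frac18$. Both come with vectors $k_w(T)\in\Z^m$, for $T\in S_0$, such that
\[
\zeta_T(w,t):=tw-k_w(T)
\]
is uniformly bounded for $|t-T|<1$, and the following holds.
\begin{itemize}
\item[{\bf(A5)}] If $(w,t)$, $(w',t')$ are $0$--equivalent and $t-T=t'-T'\in(-1,1)$, then $|\zeta_T(w,t)-\zeta_{T'}(w',t')|\le\frac14$.
\end{itemize}
For $T<t<T+1$, the integer vector $k_w(T+1)-k_w(T)$ equals $\zeta_T-\zeta_{T+1}$. By {\bf(A5)}, it depends only on the $0$--class $P$ of $(w,t)$. We denote it by $n(P)$.

Let $Y_w$ be either $y_w$, or $y_w$ followed by some bounded coordinates independent of $w$. Assume that $Y_w$ takes values in $\R^{N-1}$, with $N\ge3$. For $t-T\in[\frac14,\frac34]$, Proposition \ref{cubes} {\bf(ii)} confines $Y_w(t)$ to a compact box $B_P$. These boxes are fixed and pairwise disjoint. So the curves $t\mapsto(t,Y_w(t))$ in $(\R/\Z)\times\R^{N-1}$ lie in the union of
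\[
[T-\tfrac14,T+\tfrac14]\times B\qquad\hbox{and}\qquad[T+\tfrac14,T+\tfrac34]\times B_P ,
\]
where $B$ is a large box. This union is a ball with one $1$--handle for each $P$. Let $U$ be a thin open neighborhood of it.

Take linearly independent classes $e_0,\dots,e_m\in2\Lambda$. We embed $U$ in $M$ so that the loop through the handle $P$ has class
\[
e_0+\sum_{l=1}^m n(P)_l\,e_l .
\]
To do so, embed the ball and attach disjoint embedded arcs in the required classes, which exist by general position. A class in $2\Lambda$ is represented by an orientation--preserving loop, so the arcs can be thickened with the given identifications at both ends. Any finite number of such sets $U$ can be embedded disjointly. From now on $(t,Y)$ are coordinates on an open subset of $M$.

Let $X\subset U$ be the closure of the union of the curves, and set
\[
h_w=e_0+\sum_{l=1}^m w_l\,e_l .
\]
Fix a lift $\mathcal B\subset\tM$ of the ball. By the choice of the classes, the curve with parameter $w$ has a lift $\gamma_w$ that lies, at each time $T\in S_0$, in $\mathcal B+(T-\frac12)e_0+\sum_lk_w(T)_le_l$. We want an equivariant map with
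\begin{equation}\label{lines}
\pi(\gamma_w(t))=t\,h_w\qquad\hbox{for all }w\in W,\ t\in\R .
\end{equation}
On $\mathcal B+\lambda$ and the adjacent handles, this prescribes the value
\begin{equation}\label{local}
\lambda+(t-T+\tfrac12)e_0+\sum_l\zeta_T(w,t)_l\,e_l
\end{equation}
at the point with coordinates $(t,Y_w(t))$.

Suppose that the functions $t\mapsto\zeta_T(w,T+t)$ and the curves $t\mapsto Y_w(T+t)$, indexed by $(w,T)$, satisfy the hypotheses of Lemma \ref{extension} on $(-1,1)$, for some $r\ge1$. Then \eqref{local} is well defined and has local $C^r$ extensions. We patch their differences with $\pi_0$ by a partition of unity on $M$. The result is a $C^r$ equivariant map $\pi$ satisfying \eqref{lines}. At each point of $X$, its Taylor polynomial of order $r$ is an affine function of $t$ alone. In particular
\begin{equation}\label{rankone}
d\pi=h\otimes dt\qquad\hbox{on }X,
\end{equation}
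where $h$ is continuous, nowhere zero, and equal to $h_w$ along $\gamma_w$. The same applies simultaneously to finitely many disjoint sets $U$.

\section{Continuous metrics}\label{fast}

\subsection{A fast address system}

Assume $n:=N-1\ge m+1$. Let $q$ be a large even integer, and set
\[
\ell_j=q^{-3mj},\qquad\delta_j=\tfrac18q^{-2j},\qquad D_j=\delta_j\ell_j,\qquad\rho=q^{3m+1}.
\]
Thus $R_j=q^{-j}\ell_j$ and $D_j\le q^{-j}R_j$. Let $\mathcal T_j=\ell_j(\Z+\frac12)$. These sets are pairwise disjoint, because $\mathcal T_j\subset\ell_i\Z$ for $i>j$.

For $T\in\mathcal T_j$, the {\it record} $(j,T)$ of $w$ is
\[
\Big(\lfloor w/\delta_j\rfloor,\quad\lfloor Tw/D_j\rfloor\bmod D_j^{-1}\Z^m\Big).
\]
It determines $w$ up to $\delta_j$, and $Tw$ modulo $\Z^m$ up to $D_j$. We say that it is {\it active} at level $i\ge j$ and time $t$ if
\[
-(2\ell_j-\ell_i)\le t-T<2\ell_j-\ell_i .
\]
So the finer levels learn a record earlier, and forget it later, than the coarser ones.

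Let $\mathsf a_i(w,t)$ be the list of the values of the records active at level $i$ and time $t$, ordered by $(j,T)$. Let $S_i$ be the set of times at which the active records change. Finally set $p_i=1$, $\tau_i=\ell_{i+1}/8$ and $k_w(T)=\lfloor Tw\rfloor$.

\begin{Lemma}\label{fastlemma}
These data satisfy {\bf(A1)}--{\bf(A5)} with $K=Cq^{3m^2+4m}$, where $C$ depends only on $m$. For $i$--equivalent pairs with $t-T=t'-T'\in(-1,1)$,
\begin{equation}\label{precision}
|w-w'|\le\delta_i,\qquad|\zeta_T(w,t)-\zeta_{T'}(w',t')|\le2D_i .
\end{equation}
\end{Lemma}

\begin{proof}
Conditions {\bf(A1)} and {\bf(A2)} are clear.

The set $S_i$ consists of $\mathcal T_i$ and of points $A\pm\ell_i$ with $A\in\mathcal T_j$, $j<i$. Such an $A$ lies in $\frac12\ell_{i-1}\Z$. Hence $S_i\subset\frac12\ell_i\Z$, and $S_i$ is at distance at least $\ell_i/2$ from $\frac12\ell_{i-1}\Z\supset S_{i-1}$. This gives {\bf(A4)}.

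The record $(0,T)$ is active at level $0$ whenever $|t-T|<1$. It determines $\zeta_T(w,t)$ up to $D_0+\delta_0=\frac14$, which is {\bf(A5)}. More generally, exactly two records $(i,\cdot)$ are active at level $i$, and their times are within $\ell_i$ of $t$. So $\mathsf a_i(w,t)$ determines $w$ up to $\delta_i$, and $tw$ modulo $\Z^m$ up to $2D_i$. Together with {\bf(A5)}, this gives \eqref{precision}.

It remains to check {\bf(A3)}. For $i=0$ the number of classes is bounded in terms of $m$. For $i\ge1$, fix an $(i-1)$--class. The records active at level $i$ but not at level $i-1$ are of two kinds.

First, there are the two records $(i,\cdot)$. Jointly they take at most
\[
C\Big(\frac{D_{i-1}}{D_i}\Big)^m\Big(\frac{\delta_{i-1}}{\delta_i}\Big)^m=Cq^{3m^2+4m}
\]
values, since the first determines the second up to a bounded number of choices.

Second, there are records $(j,T)$ with $j<i$. For these, one of the points $T\pm2\ell_j\in\mathcal T_j$ is within $\ell_{i-1}$ of $t$. At most five points of $\frac12\ell_{i-1}\Z$ are that close to $t$, and each belongs to at most one $\mathcal T_j$. So there are at most ten such records. Each takes a bounded number of values, because the $(i-1)$--class already fixes a record $(j,T')$ with $|T'-T|\le3\ell_j$.
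\end{proof}

The dimension enters through the inequality
\[
\rho^n\ge q^{(3m+1)(m+1)}=q\cdot q^{3m^2+4m}.
\]
It allows us to fix $q$ with $(\rho/40)^n\ge K$. Moreover $R_i/\tau_i=8q^{3m-i}$ is summable. So Proposition \ref{cubes} applies, and $|v_i|\le Cq^{-i}$. We take $Y_w=y_w$.

Set $\theta=1/(3m+1)$, so that $q^{-i}=R_i^\theta$. Let $t-T=t'-T'\in(-1,1)$ and $r=|y_w(t)-y_{w'}(t')|$. If $r<2R_{i+1}$, the two pairs are $i$--equivalent. Then \eqref{precision} holds, and the $v_j$ with $j<i$ agree. Taking $i$ as large as possible, we obtain
\begin{equation}\label{holder}
\begin{gathered}
|\zeta_T(w,t)-\zeta_{T'}(w',t')|\le Cr^{1+\theta},\\
|w-w'|+|\dot y_w(t)-\dot y_{w'}(t')|\le Cr^\theta .
\end{gathered}
\end{equation}
For $r\ge2R_1$ these bounds are trivial.

Consequently subsection \ref{transplant} provides a $C^1$ map $\pi$ satisfying \eqref{lines} and \eqref{rankone}. The $\dot y_w$ are equicontinuous by Proposition \ref{cubes} {\bf(i)}. By \eqref{holder}, the velocities $(1,\dot y_w)$ therefore extend to a continuous vector field $\xi$ along $X$, with $dt(\xi)=1$.

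\subsection{Construction of the metric}

The following statement, valid for any finite disjoint union of the sets $X$ just constructed, is proved in Appendix \ref{conformal}.

\begin{Proposition}\label{straighten}
There is a $C^1$ diffeomorphism $\Phi$ of $M$, homotopic to the identity, such that $\xi$ is orthogonal to $\ker dt$ with respect to $\Phi^*g_0$ at every point of $X$.
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{sections}]
Enlarging the subspaces if necessary, we may assume that they have dimension at least two. For each of them choose a basis $e_0,\dots,e_m$ in $2\Lambda$; thus $1\le m\le N-2$. Perform the construction for every cyclic permutation of every one of these bases, with disjoint sets $U$. Let $X$ now denote the union of the resulting compact sets. Each vector of $E_1\cup\dots\cup E_l$ is a real multiple of one of the vectors $h_w$.

Let $g=\Phi^*g_0$, and define
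\[
a=\|d\pi\|_g+\dist(\cdot,X).
\]
This function is continuous, and it is positive by \eqref{rankone}. Clearly $\|d\pi\|_{a^2g}\le1$. On $X$, orthogonality gives $|dt|_g=1/|\xi|_g$, so that $a|\xi|_g=\|h\|$. Thus $\gamma_w$ has speed $\|h_w\|$ in the metric $a^2g$. By \eqref{lines} and Lemma \ref{calib}, the stable norm of $a^2g$ is at least $\|\cdot\|$, and agrees with it on all the $h_w$.

Finally, $\Phi$ is an isometry from $a^2g$ to $(a\circ\Phi^{-1})^2g_0$, and it acts trivially on homology.
\end{proof}

\section{Metrics of class $C^k$}\label{slow}

To obtain smooth metrics, the small cubes must move very slowly. We therefore let the time scales increase with the level.

\subsection{A slow address system}

Let $m=b-1$ and $\kappa=k+3$. The hypothesis $N\ge4\kappa b$ gives
\[
n:=N-1-4\kappa\ge3\kappa m+1 .
\]
Let $\rho=q^2$, with $q$ a large even integer, and set
\[
p_j=\ell_j=\rho^{\kappa j},\quad D_j=\tfrac18\rho^{-\kappa j},\quad\delta_j=D_j/\ell_j,\quad
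S_j=\ell_j(\Z+\tfrac12),\quad\tau_j=\ell_{j-1}/8 .
\]
Condition {\bf(A4)} holds, since $S_{j+1}$ is at distance $\ell_j/2$ from $S_j$.

Given a function $z:\R\to\R^m$, its {\it $j$--rounding} is the function which equals $D_j\lfloor z/D_j+\frac12\rfloor$ on $S_j$ and is affine between consecutive points of $S_j$. For each $w$ there are functions $z_j=z_j(w,\cdot)$, $j\ge0$, such that
\begin{equation}\label{round}
z_j\hbox{ is the $j$--rounding of }z_{j+1},\qquad|z_j(t)-tw|\le D_j\quad\hbox{for all }t.
\end{equation}
Indeed, start from the $J$--rounding of $t\mapsto tw$ and round successively at the levels $J-1,\dots,0$. The error at level $j$ is at most $\frac12\sum_{i\ge j}D_i\le D_j$. Each vertex has finitely many possible values, so a diagonal argument gives a limit as $J\to\infty$.

For $T\in S_j$ and $T\le t<T+\ell_j$, let $\mathsf a_j(w,t)$ consist of $\lfloor w/\delta_j\rfloor$ and of the quadruple
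\[
\big(z_j(T-\ell_j),\ z_j(T),\ z_j(T+\ell_j),\ z_j(T+2\ell_j)\big),
\]
taken modulo simultaneous translation by $\Z^m$. For $T\in S_0$ set $k_w(T)=\lfloor z_0(T)\rfloor$.

Condition {\bf(A1)} is clear. The $j$--class of $(w,t)$ determines $z_j$ on $[t-\ell_j,t+\ell_j]$, up to an integer translation. By \eqref{round} it then determines the quadruple of level $j-1$. This proves {\bf(A2)}.

The $0$--class determines $z_0(t)-k_w(T)$ for $|t-T|<1$. Since $2D_0=\frac14$, we get {\bf(A5)}. The estimate \eqref{precision} follows from \eqref{round} and {\bf(A5)}, with the present $\delta_i$ and $D_i$.

An $(i-1)$--class determines $w$ up to $\delta_{i-1}$, and $tw$ modulo $\Z^m$ up to $2D_{i-1}$. Once these are specified up to $\delta_i$ and $D_i$, the address $\mathsf a_i$ has a bounded number of possible values. So {\bf(A3)} holds with $K=C\rho^{3\kappa m}$, where $C$ depends only on $m$.

As $n>3\kappa m$, Proposition \ref{cubes} applies for large $q$. The curves $y_w$ are smooth, and
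\begin{equation}\label{slowv}
|\partial_t^sv_j|\le C_sR_j^\kappa\qquad\hbox{for all }s\ge0.
\end{equation}

\subsection{A clock}

The addresses depend on time modulo $\ell_j$, whereas the coordinate $t$ on $U$ only records time modulo $1$. We store the missing information in $4\kappa$ further real coordinates. Define $o=(o_1,\dots,o_{2\kappa}):\R\to\mathbb C^{2\kappa}$ by
\[
o_\nu(t)=\sum_{j\ge0}R_j\exp\Big(\frac{2\pi\sqrt{-1}\,t}{q^{2\kappa j+\nu}}\Big),
\]
where $\pi$ has its usual meaning, and measure each complex coordinate by its modulus.

Suppose $t-t'\in\Z\setminus\ell_{i+1}\Z$. The first power of $q$ not dividing $t-t'$ has the form $q^{2\kappa j+\nu}$, with $j\le i$ and $1\le\nu\le2\kappa$. In $o_\nu(t)-o_\nu(t')$ the terms of index less than $j$ vanish. The term of index $j$ has modulus at least $4R_j/q$, and the remaining ones add up to at most $4R_j/q^2$. Hence $|o(t)-o(t')|\ge2R_{i+1}$.

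Set $Y_w=(y_w,o)$, a curve in $\R^{N-1}$. Let $t-T=t'-T'\in(-1,1)$ and $r=|Y_w(t)-Y_{w'}(t')|$. If $r<2R_{i+1}$, then $t-t'\in\ell_{i+1}\Z$ by the preceding paragraph. By Proposition \ref{cubes} {\bf(iii)}, the two pairs are $i$--equivalent.

It follows that the $v_j$ with $j<i$ agree at the two pairs, with all their derivatives. So do the terms of $o$ with $j\le i$. By \eqref{slowv} and the definition of $o$, the other terms contribute $O(R_i^\kappa)$ to each derivative of $Y$ of positive order. Using also \eqref{precision}, we conclude that for every $s\ge1$
\begin{equation}\label{flat}
|\zeta_T(w,t)-\zeta_{T'}(w',t')|+|w-w'|+|Y_w^{(s)}(t)-Y_{w'}^{(s)}(t')|\le C_sr^\kappa .
\end{equation}

\begin{proof}[Proof of Theorem \ref{smooth} {\bf(i)}]
Choose a basis of $H_1(M,\R)$ in $2\Lambda$, and perform the construction for its $b$ cyclic permutations, with disjoint sets $U$. Every vector is then a real multiple of some $h_w$.

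By \eqref{flat}, Lemma \ref{extension} applies with smoothness $k+2$ and $\theta=1$ to the functions $\zeta_T$, $\|h_w\|$ and $\dot Y_w$. The first gives the map $\pi$ of subsection \ref{transplant}, now of class $C^{k+2}$. The other two give $C^{k+2}$ extensions $L$ and $\Xi$ to a neighborhood of $X$. The Taylor polynomials of $L$ at points of $X$ are constant.

Let $g_1$ be a $C^{k+2}$ metric on $M$ which, near $X$, is
\[
g_1=L^2dt^2+\sum_{l=1}^{N-1}(dY_l-\Xi_l\,dt)^2 .
\]
The curve $\gamma_w$ has speed $\|h_w\|$ in this metric. Consider a point at small distance $r$ from $X$, and let $h$ be the value of the field in \eqref{rankone} at a nearest point of $X$. Taylor's formula gives
\[
L=\|h\|+O(r^{k+2}),\qquad d\pi=h\otimes dt+O(r^{k+1}).
\]
Since $|dt|_{g_1}=1/L$, we obtain $\|d\pi\|_{g_1}\le1+C\dist(\cdot,X)^{k+1}$. Enlarging $C$, this holds on all of $M$.

Let $\Delta$ be a regularized distance to $X$ \cite[Chapter VI]{Stein}. It is comparable to $\dist(\cdot,X)$, smooth outside $X$, and its derivatives of order $s$ are $O(\Delta^{1-s})$. So $\Delta^{k+1}$ is of class $C^k$. For large $C'$, the $C^k$ metric
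\[
g=(1+C'\Delta^{k+1})^2g_1
\]
satisfies $\|d\pi\|_g\le1$, and equals $g_1$ on $X$. Lemma \ref{calib} shows that $\|\cdot\|_g=\|\cdot\|$.
\end{proof}

\section{Obstructions}\label{obstructions}

\subsection{The dimension threshold}

A class $h\in H_1(M,\R)$ is {\it totally irrational} if no nonzero integral cohomology class vanishes on it.

\begin{Proposition}\label{vertex}
Let $g$ be a continuous metric, and let $h$ be totally irrational with $\|h\|_g=1$. If the face $\{c\in K_g:\langle c,h\rangle=1\}$ has dimension $b-1$, then $N>b$.
\end{Proposition}

\begin{proof}
Choose affinely independent classes $c_1,\dots,c_b$ in this face. They form a basis of $H^1(M,\R)$. Let $u_1,\dots,u_b$ be the corresponding functions from Lemma \ref{dual}. Call a $1$--Lipschitz curve $\gamma:\R\to\tM$ {\it calibrated} if
\[
u_i(\gamma(t))-u_i(\gamma(s))=t-s\qquad\hbox{for all }i,s,t.
\]

Such a curve exists. Indeed, let $u$ be the average of the $u_i$, and take shortest segments from a point $x_0$ to $x_0+\lambda_T$, where $\lambda_T=Th+O(1)$. Their length is $T+o(T)$, and $u$ increases along them by $T+O(1)$. So they contain arbitrarily long subsegments on which the length exceeds the increment of $u$ by an arbitrarily small amount. After translations by $\Lambda$, a subsequence converges to a curve along which $u$ increases at unit rate. The same then holds for each $u_i$.

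The union $Z$ of the calibrated curves is closed and $\Lambda$--invariant. Consider the Lipschitz map
\[
F=(u_1,\ u_2-u_1,\ \dots,\ u_b-u_1):\tM\to\R^b .
\]
It is at bounded distance from the composition of $\pi_0$ with a linear isomorphism. Hence it is proper, and $F(Z)$ is closed.

Each calibrated curve is mapped onto a line parallel to the first axis, so $F(Z)=\R\times Z'$. The set $Z'$ is invariant under translation by the vectors $(\langle c_i-c_1,\lambda\rangle)_{i\ge2}$, $\lambda\in\Lambda$. These are the image of $\Lambda$ under a surjective linear map with kernel $\R h$. By Kronecker's theorem they are dense in $\R^{b-1}$. Therefore $F(Z)=\R^b$.

This excludes $N<b$. Suppose $N=b$, and let $x=\gamma(0)\in Z$ be a point where all the $u_i$ are differentiable. In a chart, let $v$ be a limit point of $(\gamma(s)-x)/s$ as $s\downarrow0$. Since $g$ is continuous, $|v|_g\le1$ and $|du_i|_g\le1$ at $x$. Also $du_i(v)=1$. So $du_i=g(v,\cdot)$ for every $i$, and $dF$ has rank one at $x$. By Rademacher's theorem and the area formula, $F(Z)$ has measure zero. This is a contradiction.
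\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $N>b$, apply Theorem \ref{sections} with $E_1=H_1(M,\R)$ to get {\bf(iii)}. Clearly {\bf(iii)} implies {\bf(ii)}. Assume {\bf(ii)}, and realize a norm whose dual ball is a symmetric polytope with a facet normal to a totally irrational class. Proposition \ref{vertex} gives $N>b$.
\end{proof}

\subsection{The cost of smoothness}

We give the space of norms the topology of uniform convergence on a Euclidean unit sphere. It is a Baire space.

\begin{proof}[Proof of Theorem \ref{smooth} {\bf(ii)}]
For an integer $A\ge1$, consider the metrics $g\ge g_0/A$ whose $C^k$ norm is at most $A$. By \cite{KT}, they can be covered by $\exp(C\eps^{-N/k})$ balls of radius $\eps$ in the uniform norm. On this set the map $g\mapsto\|\cdot\|_g$ is Lipschitz. So the closure $\mathcal N_A$ of its image satisfies a covering bound of the same form.

Every nonempty open set of norms contains one that is smooth away from the origin, and whose square has positive definite Hessian there. On the unit sphere choose at least $c\eps^{-(b-1)/2}$ disjoint pairs of antipodal caps of radius $\sqrt\eps$. On any subfamily of these pairs, add even bumps of height $c\eps$, extended homogeneously. The Hessian changes by $O(c)$, so for small $c$ the result is still a norm. For small $\eps$, the open set thus contains $2^{c\eps^{-(b-1)/2}}$ norms at mutual distance at least $c\eps$.

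If $N/k<(b-1)/2$, it follows that $\mathcal N_A$ has empty interior. Every $C^k$ metric has its stable norm in some $\mathcal N_A$.
\end{proof}

\appendix

\section{Proof of Proposition \ref{straighten}}\label{conformal}

We keep the notation of Section \ref{fast}, and extend $\xi$ to a continuous vector field on $M$. Norms of vectors and covectors are taken with respect to $g_0$. The first step is to show that, along $X$, any covector field annihilating $\xi$ is almost a differential.

\begin{Lemma}\label{primitive}
There is a constant $C_1$ with the following property. Let $\eta$ be a continuous field of covectors along $X$ with $\eta(\xi)=0$, and let $\eps>0$. Then there is a smooth function $f$ on $M$ such that
\[
|f|+|df(\xi)|\le\eps\quad\hbox{and}\quad|df|\le C_1\max|\eta|\quad\hbox{on }M,\qquad|df-\eta|\le\eps\quad\hbox{on }X .
\]
\end{Lemma}

\begin{proof}
We may assume $\eta\not\equiv0$, and work in each set $U$ separately. Let $\eta_y$ be the $dy$--component of $\eta$, and let $i$ be large.

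The $i$--windows are at distance at least $\ell_{i+1}/4$ from the $(i+1)$--windows. Choose a smooth partition of unity $\{\chi_J\}$ on $\R/\Z$, subordinate to intervals $J$ of length $\ell_{i+1}/8$ with bounded overlap, and with $|\chi_J'|\le C/\ell_{i+1}$. For each $J$ there is a level $l=l(J)\in\{i,i+1\}$ whose windows do not meet $J$.

Over $J$, the set $X$ is covered by the moving cubes $|y-c_P(t)|\le R_l$, where $P$ ranges over the $l$--classes. By Proposition \ref{cubes} {\bf(ii)}, their centers $c_P$ are smooth and at least $4R_l$ apart. Pick a point $x_{J,P}\in X$ in each moving cube. Let $\psi$ be a smooth function supported in $(-2,2)^n$ and equal to $1$ near $[-1,1]^n$. Define
\[
f(t,y)=\sum_J\chi_J(t)\sum_P\big\langle\eta_y(x_{J,P}),\,y-c_P(t)\big\rangle\,\psi\Big(\frac{y-c_P(t)}{R_{l(J)}}\Big).
\]

As $i\to\infty$ we have $f=O(R_i)$, while $|\partial_yf|\le C\max|\eta|$ with $C$ independent of $i$ and $\eta$. On $X$, uniform continuity gives $\partial_yf=\eta_y+o(1)$.

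On the support of each term, $\xi=(1,\dot c_P)+o(1)$, by Proposition \ref{cubes} and the continuity of $\xi$. The derivatives of the $\chi_J$ contribute $O(R_i/\ell_{i+1})=O(q^{-i})$. Hence $df(\xi)=o(1)$ uniformly on $M$. Near $X$ the vector $\xi$ is uniformly transverse to $\ker dt$, so all the claims follow for large $i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{straighten}]
Let $V$ be a smooth vector field uniformly close to $\xi$, with flow $\varphi_s$. For $f\in C^1(M)$ set $\Phi_f(x)=\varphi_{f(x)}(x)$. Then
\[
D\Phi_f(u)=D\varphi_{f(x)}\big(u+df(u)V\big).
\]
If $|df(V)|<1$ everywhere, $\Phi_f$ is a local diffeomorphism homotopic to the identity. Since $M$ is closed, it is a diffeomorphism.

Write $G_s=\varphi_s^*g_0$. For $x\in X$ and small $s,\sigma$, define a linear form on $\ker dt$ by
\[
\Psi(x,s,\sigma)(u)=-\frac{G_s(\xi+\sigma V,u)}{G_s(\xi+\sigma V,V)} .
\]
It is Lipschitz in $(s,\sigma)$ near $(0,0)$, uniformly in $x$. Let $\eta(f)$ be the covector field along $X$ that vanishes on $\xi$ and equals $\Psi(x,f,df(\xi))-df$ on $\ker dt$. The required orthogonality for $\Phi_f^*g_0$ is exactly the equation $\eta(f)=0$.

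For all $V$ close enough to $\xi$ we have $|\eta(0)|\le C_2$, with $C_2$ independent of $V$. Fix such a $V$ with $|V-\xi|\le1/(8C_1C_2)$.

Set $f_0=0$. Given $f_j$, let $f_{j+1}-f_j$ be the function provided by Lemma \ref{primitive} for $\eta(f_j)$ and a small $\eps_j\le2^{-j-3}$. On $\ker dt$, the field $\eta(f_{j+1})$ is the sum of $\eta(f_j)-d(f_{j+1}-f_j)$ and of the change in $\Psi$. Both are $O(\eps_j)$. We can therefore choose the $\eps_j$ so that $(f_j,df_j(\xi))$ stays where $\Psi$ is Lipschitz, and $|\eta(f_j)|\le2^{-j}C_2$ for every $j$.

The sequence $f_j$ converges in $C^1$ to a function $f$ with $\eta(f)=0$, $|df|\le2C_1C_2$ and $|df(\xi)|\le\frac14$. Hence $|df(V)|\le\frac12$, and $\Phi=\Phi_f$ has the required properties.
\end{proof}

\end{document}
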